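\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\wt}{\widetilde}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}

\begin{document}

\title{Stable commutator length of Dehn twists in large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a closed surface of genus $g\geq 3$, every power of a Dehn twist is a product of commutators, and the number of commutators needed grows linearly in the exponent. In this paper we estimate the rate of growth, that is, the stable commutator length, for a nonseparating twist. We prove that it is at most $(2/25+o(1))/g$, which is within a factor $1.44+o(1)$ of the lower bound of Endo, Kotschick and Korkmaz. In particular it is eventually smaller than $1/(12g)$. As a consequence, the Szpiro inequality $\delta\leq 6g(2b-2+s)$ for semistable families of curves fails for topological fibrations of large genus.
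\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For $g\geq 3$, let $\Sigma_g$ be a closed oriented surface of genus $g$ and $\Mod_g$ its mapping class group. This group is perfect, so every $f\in \Mod_g$ has a commutator length $\cl(f)$, the least number of commutators whose product is $f$. The stable commutator length of $f$ is
$$ \scl(f) = \lim_{n\to\infty} \frac{\cl(f^n)}{n}. $$
We write $t_\gamma$ for the Dehn twist about a simple closed curve $\gamma$. The twists about nonseparating curves are all conjugate, and we denote by $s_g$ their common stable commutator length.

Writing $t_\gamma^n$ as a product of $b$ commutators amounts to constructing a genus $g$ fibration over a closed surface of genus $b$ with one singular fiber, in which $n$ parallel copies of $\gamma$ are pinched. The number $s_g$ thus links the bounded cohomology of mapping class groups to the geography of four-manifolds and to degenerations of algebraic curves. Background can be found in \cite{Bavard, Calegari, FarbMargalit}.

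The problem of finding the growth of $\cl(t_\gamma^n)$ goes back to Mess \cite[Problem 2.13]{Kirby}. Using Seiberg-Witten theory, Endo and Kotschick \cite{EndoKotschick} showed that the growth is linear for separating curves, and Korkmaz \cite{Korkmaz} extended their estimate to nonseparating curves. Kotschick \cite{Kotschick} then showed that $s_g$ has order $1/g$, which leaves the problem of finding the constant. The best upper bound in the literature that we know of is due to Calegari, Monden and Sato \cite{CMS}. Together these results read
$$ \frac{1}{18g-6} \leq s_g \leq \frac{1}{4g+6+2/g}. $$
Our main result improves the upper bound by a factor of more than three.

\begin{theorem}
\label{thm:main}
The stable commutator length of a nonseparating Dehn twist satisfies
$$ \limsup_{g\to\infty}\ g\, s_g \leq \frac{2}{25}. $$
\end{theorem}

It is significant that $2/25 < 1/12$. Let $\pi: X\to B$ be a non-isotrivial semistable family of complex curves of genus $g$ over a curve of genus $b$, with $s$ singular fibers containing $\delta$ nodes in total. Noether's formula $\delta = 12\deg \pi_*\omega_\pi - \omega_\pi^2$, the inequality $\omega_\pi^2\geq 0$, and the Arakelov inequality $\deg \pi_*\omega_\pi \leq \frac{g}{2}(2b-2+s)$ (see \cite{Faltings, Deligne}) give the Szpiro inequality
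\begin{eqnarray}
\label{eq:szpiro}
\delta \leq 6g(2b-2+s).
\end{eqnarray}
In genus one this inequality follows from the monodromy alone (\cite{ABKP, Zhang}), and there is a topological Szpiro inequality for hyperelliptic fibrations as well (\cite{BKP}). If \eqref{eq:szpiro} were topological in general, then the case $s=1$ would give $s_g\geq 1/(12g)$. Theorem~\ref{thm:main} rules this out.

\begin{corollary}
\label{cor:szpiro}
For every sufficiently large $g$ there are positive integers $n$ and $b$ with $n > 6g(2b-1)$ such that the $n$-th power of a nonseparating Dehn twist is a product of $b$ commutators in $\Mod_g$. Hence \eqref{eq:szpiro} fails for topological fibrations of genus $g$.
\end{corollary}

The proof cuts $\Sigma_g$ into tori with holes and applies a relation on all the pieces at once. Disjoint supports were used to bound stable commutator length in \cite{Kotschick, CMS}. The difficulty is that the efficient relations also involve separating twists, whose contributions have to cancel. We handle this with two regroupings of the classical factorization of the full twist braid, on four and on five strands. The first gives eight nonseparating twists for each unit of genus, against six in \eqref{eq:szpiro}, at the price of some separating twists. The second, once lifted through an isogeny of large degree, cancels the separating twists at a smaller cost.

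We do not determine the exact asymptotics of $s_g$, nor whether $g\, s_g$ converges. Remark~\ref{rem:limit} shows that $2/25$ is the most that our inequalities give. A slightly weaker bound with no error term is proved in Section~\ref{sec:explicit}. It shows that the conclusion of Corollary~\ref{cor:szpiro} already holds for $g=73$.

\section{Quasimorphisms and subsurfaces}
\label{sec:quasi}

In this section we reduce the problem to estimates on subsurfaces. A function $\phi: G\to\bbR$ on a group is a homogeneous quasimorphism if $\phi(f^n) = n\phi(f)$ for all $f\in G$ and $n\in\bbZ$, and if its defect
$$ D(\phi) = \sup_{f,h\in G} |\phi(f)+\phi(h)-\phi(fh)| $$
is finite. Such a function is invariant under conjugation, is additive on commuting elements, and satisfies $|\phi([f,h])|\leq D(\phi)$ (see e.g. \cite[Section 2.2]{Calegari}). Bavard's duality theorem \cite{Bavard} states that for $f\in [G,G]$,
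\begin{eqnarray}
\label{eq:bavard}
\scl(f) = \sup_{\phi} \frac{\phi(f)}{2D(\phi)},
\end{eqnarray}
where $\phi$ ranges over the homogeneous quasimorphisms of nonzero defect. We will need the following standard estimate.

\begin{lemma}
\label{lem:surface}
Let $B$ be a compact connected oriented surface with $\chi(B)\leq 0$ and with oriented boundary circles $\gamma_1,\ldots,\gamma_s$, where $s\geq 1$. For any homomorphism $\rho:\pi_1(B)\to G$ and any homogeneous quasimorphism $\phi$ on $G$,
$$ \Big|\sum_{j=1}^s \phi(\rho(\gamma_j))\Big| \leq -\chi(B)\, D(\phi). $$
\end{lemma}

\begin{proof}
If $f_1\cdots f_r = 1$ with $r\geq 2$, then $\phi(f_1\cdots f_{r-1}) = -\phi(f_r)$, hence $|\sum_j \phi(f_j)|\leq (r-2)D(\phi)$. Let $b$ be the genus of $B$, and apply this to the defining relation of $\pi_1(B)$, which is a product of $b$ commutators and $s$ boundary loops. Each commutator contributes at most $D(\phi)$ in absolute value, which gives the bound $(2b+s-2)D(\phi)$.
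\end{proof}

From now on $\phi$ is a homogeneous quasimorphism on $\Mod_g$ with defect $D>0$. For a simple closed curve $\gamma$ set $x(\gamma) = \phi(t_\gamma)$. This number depends only on the topological type of $\gamma$. We denote it by $x_0$ if $\gamma$ is nonseparating, and by $x_i$ if $\gamma$ bounds a subsurface of genus $i$ with $1\leq i\leq g-1$. By \eqref{eq:bavard}, our task is to bound $x_0/(2D)$ from above.

For a compact connected subsurface $S\subset\Sigma_g$, let $\Mod(S)$ be the group of isotopy classes of orientation preserving homeomorphisms of $S$, where homeomorphisms and isotopies fix $\partial S$ pointwise. Extension by the identity gives a homomorphism $\Mod(S)\to\Mod_g$. We keep the letter $\phi$ for the pullback of $\phi$ to $\Mod(S)$, and write $D(S)$ for its defect.

\begin{lemma}
\label{lem:add}
If the subsurfaces $S_1,\ldots,S_r$ have disjoint interiors and lie in a subsurface $S$, then $\sum_{j=1}^r D(S_j)\leq D(S)\leq D$.
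\end{lemma}

\begin{proof}
Take $f_j,h_j\in\Mod(S_j)$, and let $f = f_1\cdots f_r$ and $h = h_1\cdots h_r$ in $\Mod(S)$. Elements with different indices commute, so
$$ \sum_{j=1}^r \big(\phi(f_j)+\phi(h_j)-\phi(f_jh_j)\big) = \phi(f)+\phi(h)-\phi(fh) \leq D(S). $$
Replacing $(f_j,h_j)$ by $(h_j^{-1},f_j^{-1})$ changes the sign of the $j$-th summand. Hence the supremum of that summand is $D(S_j)$, and the first inequality follows. The second is clear.
\end{proof}

\section{Tori with holes}
\label{sec:tori}

In this section we bound $D(S)$ from below for subsurfaces of genus one. All the relations come from braid groups, so we first fix the notation. Let $\sigma_1,\ldots,\sigma_{n-1}$ be the standard generators of the braid group $B_n$, let $z_n = (\sigma_1\cdots\sigma_{n-1})^n$ be the full twist, which is central, and for $i<j$ let
$$ A_{ij} = \sigma_{j-1}\cdots\sigma_{i+1}\,\sigma_i^2\,\sigma_{i+1}^{-1}\cdots\sigma_{j-1}^{-1}. $$
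If we regard $B_n$ as the mapping class group of a disk with $n$ marked points, then $z_n$ is the twist about the boundary and $A_{ij}$ is the twist about a curve $\gamma_{ij}$ enclosing the $i$-th and $j$-th points. The curves $\gamma_{ij}$ and $\gamma_{kl}$ are disjoint if $i<j<k<l$ or $i<k<l<j$. Moreover,
\begin{eqnarray}
\label{eq:full}
z_n = A_{12}\,(A_{13}A_{23})\cdots(A_{1n}A_{2n}\cdots A_{n-1,n})
\end{eqnarray}
(see e.g. \cite[Chapter 1]{Birman} and \cite[Chapter 9]{FarbMargalit}).

Let $T$ be a surface of genus one with two boundary circles $p$ and $q$. It is a regular neighborhood of a chain of three nonseparating curves $c_1,c_2,c_3$, and $\sigma_i\mapsto t_{c_i}$ defines a homomorphism $\beta: B_4\to\Mod(T)$. A regular neighborhood of $c_1\cup c_2$ is a one-holed torus, whose boundary we call $d$. The chain relations \cite[Proposition 4.12]{FarbMargalit} say that
\begin{eqnarray}
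\label{eq:chain}
\beta(z_3)^2 = t_d, \qquad \beta(z_4) = t_p t_q.
\end{eqnarray}
The first of them already holds in the mapping class group of the one-holed torus.

\subsection{One hole and two holes}

Set $u = \sigma_1^2\sigma_2^2$.

\begin{lemma}
\label{lem:three}
In $B_4$ the full twist $z_4$ is a product of three conjugates of $u$.
\end{lemma}

\begin{proof}
Since $z_4$ is central, we may move the last factor of \eqref{eq:full} to the front. Since $A_{12}$ commutes with $A_{34}$, this gives
$$ z_4 = A_{34}A_{12}A_{13}A_{23}A_{14}A_{24} = \big(A_{12}\,(A_{34}A_{13})\,A_{12}^{-1}\big)\,\big(A_{12}A_{23}\big)\,\big(A_{14}A_{24}\big). $$
The middle factor is $u$. The last factor is $\sigma_3(\sigma_2\sigma_1^2\sigma_2)\sigma_3^{-1}$, and $\sigma_2\sigma_1^2\sigma_2 = \sigma_2u\sigma_2^{-1}$. For the first factor, the braid relation gives $A_{13} = \sigma_1^{-1}\sigma_2^2\sigma_1$, hence $A_{34}A_{13} = \sigma_1^{-1}(\sigma_3^2\sigma_2^2)\sigma_1$. Finally, conjugation by the half twist sends $\sigma_i$ to $\sigma_{4-i}$, so it sends $\sigma_3^2\sigma_2^2$ to $u$.
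\end{proof}

\begin{proposition}
\label{prop:small}
If $H\subset\Sigma_g$ is a one-holed torus, then
$$ D(H) \geq \big|6x_0-\tfrac12x_1\big|. $$
If $T\subset\Sigma_g$ is a two-holed torus with boundary circles $p$ and $q$, then
$$ D(T) \geq \big|6x_0-\tfrac32x_1+x(p)+x(q)\big|. $$
\end{proposition}

\begin{proof}
Pull back $\phi$ to $B_3$ in the first case and to $B_4$ in the second. The curves $c_i$ are nonseparating in $\Sigma_g$ and $d$ bounds a subsurface of genus one. By \eqref{eq:chain} we have $\phi(\sigma_i) = x_0$ and $\phi(z_3) = \frac12x_1$. The element $u$ is conjugate to $\sigma_2\sigma_1^2\sigma_2 = \sigma_1^{-2}z_3$, and $z_3$ commutes with $\sigma_1$, hence
$$ \phi(u) = \tfrac12x_1-2x_0. $$
It follows that $\phi(\sigma_1^2)+\phi(\sigma_2^2)-\phi(u) = 6x_0-\frac12x_1$, which proves the first claim.

For the second, write $z_4 = u_1u_2u_3$ as in Lemma~\ref{lem:three}. Since $u_1u_2 = z_4u_3^{-1}$ and $z_4$ is central, we obtain
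$$ \phi(u_1u_2)-\phi(u_1)-\phi(u_2) = \phi(z_4)-3\phi(u) = x(p)+x(q)+6x_0-\tfrac32x_1, $$
as desired.
\end{proof}

Define $V_1,\ldots,V_{g-1}$ by
\begin{eqnarray}
\label{eq:V}
V_1 = 6x_0-\tfrac12x_1, \qquad V_{i+1} = V_i+6x_0-\tfrac32x_1+x_i+x_{i+1}.
\end{eqnarray}

\begin{corollary}
\label{cor:V}
If $S\subset\Sigma_g$ has genus $i$ and one boundary circle, where $1\leq i\leq g-1$, then $D(S)\geq V_i$.
\end{corollary}

\begin{proof}
Cut $S$ along nested curves bounding subsurfaces of genus $1,\ldots,i-1$. The pieces are a one-holed torus and $i-1$ two-holed tori. Now apply Proposition~\ref{prop:small} and Lemma~\ref{lem:add}.
\end{proof}

\subsection{A relation with five factors}

The next relation comes from sorting the ten chords of a regular pentagon into five parallel pairs.

\begin{lemma}
\label{lem:five}
In $B_4$ there is a relation $z_4^3 = w_1w_2w_3w_4w_5$ in which each $w_j$ is a product of two commuting elements. Of these ten elements, six are conjugate to $\sigma_1^2$ and four are conjugate to $z_3$.
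\end{lemma}

\begin{proof}
Start from \eqref{eq:full} for $n=5$. Move $A_{12}A_{13}$ to the end, then exchange the commuting neighbors $A_{34},A_{15}$ and the commuting neighbors $A_{45},A_{12}$. The result is
\begin{eqnarray}
\label{eq:pentagon}
z_5 = (A_{23}A_{14})(A_{24}A_{15})(A_{34}A_{25})(A_{35}A_{12})(A_{45}A_{13}),
\end{eqnarray}
where the two curves in each bracket are disjoint. Cap off the boundary of the disk with an unmarked disk. Then $z_5$ becomes trivial, so the product of twists in \eqref{eq:pentagon} is trivial on a sphere with five marked points.

Next remove from this sphere a small open disk around the fifth point, disjoint from all the $\gamma_{ij}$. What remains is a disk with four marked points, and we identify its mapping class group with $B_4$ by an orientation preserving homeomorphism. Let $w_1,\ldots,w_5\in B_4$ be the five brackets, read as products of twists on this disk. Here the six curves $\gamma_{ij}$ with $j\leq 4$ enclose two marked points, and the four curves $\gamma_{i5}$ enclose three. Their twists are therefore conjugate to $\sigma_1^2$ and $z_3$, respectively.

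The product $w_1\cdots w_5$ becomes trivial when the disk around the fifth point is put back, hence it equals $z_4^m$ for some $m$ by \cite[Proposition 3.19]{FarbMargalit}. Comparing exponent sums in the generators $\sigma_i$ gives $12m = 6\cdot2+4\cdot6$, so $m=3$.
\end{proof}

\subsection{Many holes}

We now lift Lemma~\ref{lem:five} to a cover of $T$. The point is that the separating twists are multiplied by the degree of the cover, whereas the nonseparating twists are not.

Fix integers $N\geq 2$ and $i\geq 1$, set $n = N^2-2$, and assume that
$$ r = g-4-n(i+1) \geq 0. $$
Cap off $p$ and $q$ with disks to obtain a closed torus. Let $\wt T\to T$ be the restriction to $T$ of multiplication by $N$ on this torus. It is a regular cover of degree $N^2$, and $\wt T$ has genus one, with $N^2$ boundary circles over $p$ and $N^2$ over $q$. Attach to $\wt T$
\begin{itemize}
\item a one-holed torus along each circle over $q$;
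\item a surface of genus $i$ with one boundary circle along each of $n$ circles over $p$;
\item a connected surface of genus $r$ with two boundary circles along the remaining two circles over $p$.
\end{itemize}
The resulting closed surface has genus $1+(n+2)+ni+(r+1) = g$, so we have embedded $\wt T$ in $\Sigma_g$.

\begin{proposition}
\label{prop:large}
For this embedding,
$$ D(\wt T) \geq n\big(x_1+x_i-\tfrac23x_{i+1}\big)+2x_1-\tfrac{10}{3}x_0. $$
\end{proposition}

\begin{proof}
Choose a base point on $\partial\wt T$. The cover is defined by the map from $\pi_1(T)$ to the first homology of the closed torus with coefficients in $\bbZ/N$. Hence every homeomorphism of $T$ fixing $\partial T$ pointwise has a unique lift fixing the base point. The lift permutes the boundary circles of $\wt T$, and this defines an action of $\Mod(T)$ on a finite set. Let $\Lambda\subset\Mod(T)$ be its kernel, which has finite index. Each boundary circle of $\wt T$ maps homeomorphically to its image, so the lifts of elements of $\Lambda$ fix $\partial\wt T$ pointwise. Since isotopies lift as well, we obtain a homomorphism $L:\Lambda\to\Mod(\wt T)$.

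For $f\in\Mod(T)$ define
$$ \wt\phi(f) = \frac1e\,\phi\big(L(f^e)\big), $$
where $e$ is any positive integer with $f^e\in\Lambda$. This does not depend on $e$. The function $\wt\phi$ is homogeneous and additive on commuting elements, because $\phi$ is.

We first evaluate $\wt\phi$ on Dehn twists. Suppose the components $\wt\gamma$ of the preimage of a curve $\gamma$ have degree $e$ over $\gamma$. Then the product of the twists $t_{\wt\gamma}$ is a lift of $t_\gamma^e$ fixing $\partial\wt T$, so it equals $L(t_\gamma^e)$. Therefore $\wt\phi(t_\gamma) = \frac1e\sum_{\wt\gamma} x(\wt\gamma)$. If $\gamma$ is nonseparating in $T$, then its preimage consists of $N$ nonseparating curves of degree $N$, hence
$$ \wt\phi(t_\gamma) = x_0. $$
For the boundary twists, the construction of the embedding gives
$$ \wt\phi(t_p) = nx_i+2x_0, \qquad \wt\phi(t_q) = (n+2)x_1. $$
Now let $d'$ be the image of $d$ under any element of $\Mod(T)$. Together with $p$ and $q$ it bounds a pair of pants, over which the cover is trivial. Each of the $N^2$ lifts of this pair of pants contains one circle over $p$ and one over $q$. Thus $n$ lifts of $d'$ bound subsurfaces of genus $i+1$ in $\Sigma_g$, and the other two are nonseparating. It follows that
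$$ \wt\phi(t_{d'}) = nx_{i+1}+2x_0. $$

With $w_j$ as in Lemma~\ref{lem:five}, set $f_j = \beta(w_j)$ for $j\leq 4$ and $f_5 = \beta(w_5)(t_pt_q)^{-3}$, so that $f_1\cdots f_5 = 1$. By \eqref{eq:chain}, each $f_j$ is a product of commuting elements, each of which is the square of a nonseparating twist, a square root of some $t_{d'}$, or a power of $t_pt_q$. The values computed above do not change under conjugation. Hence $\wt\phi(hf_jh^{-1}) = \wt\phi(f_j)$ for all $h\in\Mod(T)$, and
\begin{align*}
\sum_{j=1}^5\wt\phi(f_j) &= 12x_0+2(nx_{i+1}+2x_0)-3(nx_i+2x_0)-3(n+2)x_1 \\
&= -3\Big(n\big(x_1+x_i-\tfrac23x_{i+1}\big)+2x_1-\tfrac{10}{3}x_0\Big).
\end{align*}

It remains to show that this sum is at most $3D(\wt T)$ in absolute value. Let $B$ be a sphere with five holes, and let $\rho:\pi_1(B)\to\Mod(T)$ send the boundary loops to $f_1,\ldots,f_5$. Let $B'\to B$ be the connected cover corresponding to $\rho^{-1}(\Lambda)$, and let $m$ be its degree. A boundary circle of $B'$ of degree $e$ over the $j$-th circle of $B$ is sent by $\rho$ to an element of the form $hf_j^eh^{-1}\in\Lambda$, on which $\phi\circ L$ takes the value $e\,\wt\phi(f_j)$. For each $j$ these degrees add up to $m$. Since $\chi(B') = -3m$, Lemma~\ref{lem:surface} applied to $L\circ\rho$ gives
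$$ m\,\Big|\sum_{j=1}^5\wt\phi(f_j)\Big| \leq 3m\,D(\wt T), $$
which completes the proof.
\end{proof}

\section{Surfaces of large genus}
\label{sec:large}

In this section we combine the above estimates to obtain Theorem~\ref{thm:main}. Each decomposition of $\Sigma_g$ yields a linear inequality in the $x_i$, and we look for a positive combination of these inequalities in which only $x_0$ survives.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rescale $\phi$ so that $D = g$. By \eqref{eq:bavard}, $2g\,s_g$ is the supremum of $x_0$ over all such $\phi$. Fix an integer $k\geq 1$ and let $g$ be large compared with $k$. Below, $o(1)$ denotes a quantity that depends only on $g$ and $k$, and tends to zero as $g\to\infty$.

The surface $\Sigma_g$ contains $g$ disjoint one-holed tori. It is also the union of $g-1$ two-holed tori glued in a cycle, and the gluing curves are nonseparating. Proposition~\ref{prop:small} and Lemma~\ref{lem:add} give
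\begin{eqnarray}
\label{eq:cycle}
\big|6x_0-\tfrac12x_1\big|\leq 1, \qquad \big|8x_0-\tfrac32x_1\big|\leq \frac{g}{g-1}.
\end{eqnarray}
Since $10x_0 = 3(6x_0-\frac12x_1)-(8x_0-\frac32x_1)$, it follows that $|x_0|\leq\frac12$ and $|x_1|\leq 8$.

Next, $\Sigma_g$ contains $\lfloor g/(k+1)\rfloor$ disjoint subsurfaces of genus $k+1$ with one boundary circle. By Corollary~\ref{cor:V} and Lemma~\ref{lem:add},
\begin{eqnarray}
\label{eq:Vbound}
V_{k+1}\leq k+1+o(1).
\end{eqnarray}

For $1\leq i\leq k$ set
$$ W_i = V_1+V_i+x_1+x_i-\tfrac23x_{i+1} = V_i+6x_0+\tfrac12x_1+x_i-\tfrac23x_{i+1}. $$
Let $N$ be the largest integer for which $n = N^2-2$ satisfies $n(i+1)+4\leq g$. Then $g/n\to i+1$ as $g\to\infty$. In the decomposition used in Proposition~\ref{prop:large}, apply Lemma~\ref{lem:add} to $\wt T$, to $n$ of the one-holed tori attached over $q$, and to the $n$ surfaces of genus $i$ attached over $p$. By Proposition~\ref{prop:large} and Corollary~\ref{cor:V} we obtain $nW_i+2x_1-\frac{10}{3}x_0\leq g$. Since $x_0$ and $x_1$ are bounded, this gives
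\begin{eqnarray}
\label{eq:Wbound}
W_i\leq i+1+o(1).
\end{eqnarray}

To eliminate $x_2,x_3,\ldots$, set $R_i = V_i+x_i+8x_0$. Substituting \eqref{eq:V}, we find the identities
\begin{align*}
R_1 &= 14x_0+\tfrac12x_1, \\
R_i &= \tfrac34W_i+\tfrac14R_{i+1}, \\
R_k &= \tfrac35W_k+\tfrac25V_{k+1}+2x_0+\tfrac{3}{10}x_1.
\end{align*}
By \eqref{eq:Vbound}, \eqref{eq:Wbound} and the bounds on $x_0$ and $x_1$, the third identity gives $R_k\leq k+5+o(1)$. Iterating the second and using $\sum_{i\geq1}3(i+1)4^{-i} = \frac73$, we obtain
$$ 14x_0+\tfrac12x_1 = \sum_{i=1}^{k-1}\frac{3}{4^i}\,W_i+\frac{R_k}{4^{k-1}} \leq \frac73+\frac{k+5}{4^{k-1}}+o(1). $$
Combining this with the second inequality in \eqref{eq:cycle} yields
$$ 50x_0 = 3\big(14x_0+\tfrac12x_1\big)+\big(8x_0-\tfrac32x_1\big) \leq 8+\frac{3(k+5)}{4^{k-1}}+o(1). $$
The right side does not depend on $\phi$. Letting first $g$ and then $k$ tend to infinity, we conclude that $\limsup_{g\to\infty} 2g\,s_g\leq 4/25$.
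\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:szpiro}]
For large $g$ we have $s_g<1/(12g)$. Hence for a nonseparating curve $\gamma$ and some $n\geq1$, the number $b = \cl(t_\gamma^n)$ satisfies $n>12gb>6g(2b-1)$. The factorization defines a $\Sigma_g$-bundle over a surface of genus $b$ with one boundary circle, with boundary monodromy $t_\gamma^n$. Close it up by a family over a disk whose central fiber is the semistable curve obtained by pinching $n$ parallel copies of $\gamma$. The resulting fibration has $s=1$ and $\delta=n$.
\end{proof}

\begin{remark}
\label{rem:limit}
No other combination of the same inequalities gives a better constant. Indeed, take $x_1 = \frac{14}{75}$ and $x_i = \frac{4}{25}$ for all $i\neq1$. Then $8x_0-\frac32x_1 = 1$ and $0<V_1<1$, while $W_i = i+1$ and $V_{i+1}<i+1$ for all $i\geq1$. We do not claim that these values come from quasimorphisms.
\end{remark}

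\section{An explicit bound}
\label{sec:explicit}

The error terms in Section~\ref{sec:large} arise mainly from the cover $\wt T$. If we use four-holed spheres in its place, then the constant gets worse, but the error terms disappear.

\begin{proposition}
\label{prop:explicit}
If $g\geq7$ and $g\equiv1\pmod 6$, then
$$ s_g\leq\frac{11}{134(g-1)}. $$
In particular, $s_g<1/(12g)$ for all such $g\geq73$.
\end{proposition}

\begin{proof}
Rescale $\phi$ so that $D = g-1$. For $i=1,2$, glue $(g-1)/(i+1)$ four-holed spheres in a cycle. Along the two free boundary circles of each sphere attach a one-holed torus and a surface of genus $i$ with one boundary circle. The result has genus $g$.

On each sphere $S$, the lantern relation \cite[Proposition 5.1]{FarbMargalit} expresses the product of the four boundary twists, which is central in $\Mod(S)$, as a product of three twists. One of these three curves bounds a subsurface of genus $i+1$ in $\Sigma_g$. The other two are nonseparating, as are two of the boundary circles. Hence $D(S)\geq x_1+x_i-x_{i+1}$. Lemma~\ref{lem:add} and Corollary~\ref{cor:V} then give $V_1+V_i+x_1+x_i-x_{i+1}\leq i+1$, that is,
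$$ 12x_0+x_1-x_2\leq2, \qquad 18x_0-\tfrac12x_1+2x_2-x_3\leq3. $$
Using instead $(g-1)/3$ disjoint subsurfaces of genus three, and the cycle of $g-1$ two-holed tori, we obtain
$$ V_3 = 18x_0-\tfrac52x_1+2x_2+x_3\leq3, \qquad 8x_0-\tfrac32x_1\leq1. $$
Adding these four inequalities with weights $6,\frac32,\frac32,1$ gives $134x_0\leq22$. The bound on $s_g$ follows from \eqref{eq:bavard}, and it is less than $1/(12g)$ when $g>67$.
\end{proof}

\end{document}
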